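\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{definition}[claim]{Definition}

\newcommand{\maxten}{\otimes_{\rm max}}
\newcommand{\minten}{\otimes_{\rm min}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Bdb}{\mathbb{B}}
\newcommand{\Kdb}{\mathbb{K}}

\begin{document}

\title[Failure of Kirchberg's embedding theorem]{The failure of
Kirchberg's embedding theorem for nonselfadjoint algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blecher and Duncan suggested that, as in the $C^*$-algebra theory,
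there might be a universal separable exact operator algebra. We show
that there is none. Indeed there are continuum many separable
$C^*$-nuclear algebras, only countably many of which admit an
injective continuous homomorphism into any given separable operator
algebra. We also construct a separable commutative exact algebra
which embeds in no exact operator algebra with the completely bounded
approximation property, and hence in no operator algebra which is
nuclear as an operator space.
\end{abstract}

\maketitle

\section{Introduction}

Kirchberg's embedding theorem says that every separable exact
$C^*$-algebra is a subalgebra of the Cuntz algebra ${\mathcal O}_2$
(see \cite{KP}). It contains two assertions: there is a {\em
universal} separable exact $C^*$-algebra, and every separable exact
$C^*$-algebra lies in a {\em nuclear} one. Both remain true if one
forgets the product and the involution. Every separable exact
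operator space is a subspace of a nuclear operator space
\cite{KW,EOR}, and Lupini proved that a single separable nuclear
space, the noncommutative Gurarij space, contains them all
\cite{Lup}.

Between these two categories lie the nonselfadjoint operator
algebras. Blecher and Duncan \cite{BD} introduced {\em
$C^*$-nuclearity} for these, showed that it implies exactness, and
showed that the natural algebraic notion of exactness agrees with the
operator space one. (See \cite{DT} for recent work on these
properties.) At the end of \cite{BD} they raise the problem of
finding an operator algebra version of Kirchberg's theorem, with a
fixed universal separable exact algebra, and they suggest that some
such result may hold. They also show, using an operator system of
Kirchberg and Wassermann \cite{KW}, that the universal algebra could
not be a $C^*$-algebra. That example is no obstacle to a
nonselfadjoint version of either assertion, as we explain in Section
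\ref{uofx}.

We prove here that both assertions fail. In Section \ref{univ} we
construct a family of continuum many separable $C^*$-nuclear
algebras, such that only countably many of them admit an injective
continuous homomorphism into any given separable operator algebra
(Theorem \ref{main1}). Thus there is no universal algebra, even if it
is not required to be exact, even if it is only asked to contain the
$C^*$-nuclear algebras, and even if one ignores the operator space
structure. In Section \ref{approx} we construct a separable
commutative exact algebra which is not completely isomorphic to a
subalgebra of any exact operator algebra with the completely bounded
approximation property (Theorem \ref{main2}). In particular it lies
in no operator algebra which is nuclear as an operator space. We do
not decide whether it lies in some $C^*$-nuclear algebra. Section
\ref{examples} contains simple, doubly generated, and commutative
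variants of these examples.

Without exactness, the absence of universal objects is known. Junge
and Pisier \cite{JP} showed that no separable operator space contains
all finite dimensional ones, and Kania \cite{Kan} showed that there is
no universal separable Banach algebra. In our situation there can be
no linear obstruction, by Lupini's theorem. Instead we use an element
whose norm is much larger than its norm in certain matrix
representations. These representations are then invisible to the
operator space structure, but the product detects them once their
support projections are adjoined to the algebra. The device of
adjoining matrix summands goes back to \cite{KW}, and the
separability argument is in the tradition of \cite{JP}. The rigidity
used in Section \ref{univ} comes from the action of $SL_2(\Zdb)$ on
the Heisenberg group, and adapts ideas from \cite{Bur,NPS,ISW}. Section
\ref{approx} rests on Szankowski's theorem \cite{Sz} that $B(\ell^2)$
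fails the approximation property.

We now fix our conventions; see \cite{BLM,ER} for background. An
operator algebra is a closed subalgebra of some $B(H)$. Homomorphisms
need not be unital. We write $\Bdb$ and $\Kdb$ for the bounded and the
compact operators on $\ell^2$. Linear maps are applied to matrices
entrywise, with no change of notation, and the same goes for
multiplication by an element of an algebra. A {\em
$\lambda$-embedding} is an injective homomorphism $\pi$ with
$\norm{\pi}_{\rm cb} \leq \lambda$ and $\norm{\pi^{-1}}_{\rm cb} \leq
\lambda$. The {\em unital sum} of a sequence of unital operator
algebras is the subalgebra of their $\ell^\infty$-sum spanned by the
identity and their $c_0$-sum.

An operator algebra $A$ is {\em $C^*$-nuclear} if $A \maxten C = A
\minten C$ for every $C^*$-algebra $C$. That is, the product of any
two commuting completely contractive representations of $A$ and $C$ is
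completely contractive on $A \minten C$. An operator space $V$ is {\em
exact} if for every $\epsilon > 0$ each finite dimensional subspace is
$(1+\epsilon)$-completely isomorphic to a space of matrices. Subspaces
of nuclear $C^*$-algebras are exact, and exactness passes to matrix
spaces, to finite $\ell^\infty$-sums, and to closures of increasing
unions. Unital $C^*$-nuclear algebras are exact \cite[Lemma 2.8]{BD}.
We say that $V$ is {\em nuclear} if its identity map is a pointwise
limit of composites $V \to M_m \to V$ of complete contractions. It has
the {\em completely bounded approximation property} (CBAP) if the
identity map is a pointwise limit of finite rank maps with uniformly
bounded cb-norms. Nuclear spaces are exact and have the CBAP.

Finally, we will use Dixmier's theorem that a representation of an
amenable group which is bounded by $M$ can be made unitary by a
similarity $R$ with $\norm{R} \norm{R^{-1}} \leq M^2$ (see
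\cite[Chapter 9]{Pau}). If $\pi : A \to B(H)$ is a homomorphism on a
unital operator algebra, with $\norm{\pi} \leq \lambda$ and $\lambda
\geq 1$, this applies with $M = 3\lambda$ to the representation $w
\mapsto \pi(w) + I - \pi(1)$ of an amenable group of unitaries in $A$.
Using the compact group of all unitaries in $M_m$, we get
\begin{equation} \label{dix}
\norm{\pi}_{\rm cb} \leq 9 \lambda^2 \qquad \text{if } A = M_m .
\end{equation}

\section{Some $C^*$-nuclear algebras} \label{tri}

\begin{definition} Let $\gamma = (\gamma_1, \dots, \gamma_n)$ be
$*$-automorphisms of a unital $C^*$-algebra $D$. We write
$T(D,\gamma)$ for the subalgebra of $M_{n+1}(D)$ consisting of the
matrices
\[ b(a,x,d) = \begin{bmatrix} \gamma_1(a) & & & x_1 \\
& \ddots & & \vdots \\ & & \gamma_n(a) & x_n \\ & & & d
\end{bmatrix}, \qquad a, d \in D, \; x \in D^n . \]
\end{definition}

Put $\Delta(a) = b(a,0,a)$, and let $\tau_i \in T(D,\gamma)$ be the
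matrix unit $e_{i,n+1}$. The row $[\tau_1 \cdots \tau_n]$ has norm
one, and
\begin{equation} \label{cov}
\Delta(a) \, \tau_i = \tau_i \, \Delta(\gamma_i(a)), \qquad a \in D .
\end{equation}
These are very special tensor algebras in the sense of Muhly and Solel
\cite{MS}. The next two results belong to that theory (compare also
\cite{DT}), and we include the short proofs.

\begin{lemma} \label{reps} Let $\pi_1, \pi_2$ be unital
$*$-representations of $D$ on $H_1, H_2$. Let $R = [t_1 \cdots t_n] :
H_2^{(n)} \to H_1$ be a contraction with $\pi_1(a) t_i = t_i
\pi_2(\gamma_i(a))$ for all $a$ and $i$. Then
\[ b(a,x,d) \mapsto \begin{bmatrix} \pi_1(a) & \sum_i t_i \pi_2(x_i)
\\ 0 & \pi_2(d) \end{bmatrix} \]
is a completely contractive representation of $T(D,\gamma)$.
\end{lemma}

\begin{proof} The intertwining relations show that this map is
multiplicative, and that $RR^*$ commutes with $\pi_1(D)$. The map is
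the compression of the complete contraction $b(a,x,d) \mapsto
\pi_2(b(a,x,d)) \oplus \pi_1(a)$ by the isometry
\[ H_1 \oplus H_2 \to H_2^{(n)} \oplus H_2 \oplus H_1 : (\xi_1,\xi_2)
\mapsto (R^* \xi_1, \, \xi_2, \, (I - RR^*)^{1/2} \xi_1) . \qedhere \]
\end{proof}

\begin{proposition} \label{tnuc} If $D$ is nuclear then $T(D,\gamma)$
is $C^*$-nuclear.
\end{proposition}

\begin{proof} Let $\theta$ and $\sigma$ be commuting completely
contractive representations of $T(D,\gamma)$ and of a $C^*$-algebra
$C$. After unitizing $C$ and cutting down by the projection
$\theta(1)$, we may assume that both are unital. On the diagonal $D
\oplus D$ the map $\theta$ is a $*$-representation. Hence $\theta$ has
the form in Lemma \ref{reps}, with $t_i = \theta(\tau_i)$. The algebra
$\sigma(C)$ reduces $H_1$ and $H_2$, and commutes with the $t_i$.
Since $D$ is nuclear, the products of $\pi_1$ and $\pi_2$ with
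$\sigma$ define $*$-representations of $D \minten C$. Now apply Lemma
\ref{reps} to these representations and to the algebra $T(D \minten C,
\gamma \otimes {\rm id}) = T(D,\gamma) \minten C$.
\end{proof}

Part (1) of the next lemma is a special case of \cite[Corollary
2.11]{BD}.

\begin{lemma} \label{perm} Let $B, B_1, B_2, \dots$ be unital
$C^*$-nuclear algebras.
\begin{enumerate}
\item If $\sigma_k : B \to B_k$ are unital completely contractive
homomorphisms, then
\[ A = \{ (b, (b_k)) \in B \oplus \textstyle\prod_k B_k : \norm{b_k -
\sigma_k(b)} \to 0 \} \]
is $C^*$-nuclear. So too are finite direct sums and unital sums of
unital $C^*$-nuclear algebras.
\item Each $M_m(B)$ is $C^*$-nuclear. If $B_1 \subset B_2 \subset
\cdots$, then so is the closure of $\bigcup_k B_k$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) \ The map $b \mapsto (b,(\sigma_k(b)))$ embeds $B$
in $A$ completely isometrically. Let $p_k \in A$ be the identity of
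$B_k$, and let $\theta, \sigma$ be commuting completely contractive
representations of $A$ and $C$. The $\theta(p_k)$ are mutually
orthogonal projections which reduce both. On the range of
$\theta(p_k)$ the map $\theta$ factors completely contractively
through $B_k$, and on the complement of all these ranges it does so
through $B$. On each piece, therefore, the product of $\theta$ and
$\sigma$ is completely contractive for $\minten$. Finite sums are
treated in the same way, and unital sums are the case $B = \Cdb$.

(2) \ Commuting unital representations of $M_m(B)$ and $C$ give
commuting representations of $B$ and $M_m(C)$ with the same product.
The last assertion follows by restricting a representation to each
$B_k$.
\end{proof}

\section{Universal algebras} \label{univ}

\begin{theorem} \label{main1} There are separable unital $C^*$-nuclear
algebras $N_S$, indexed by the subsets $S$ of $\Ndb$, with the
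following property. If $U$ is any separable operator algebra, then
there are only countably many $S$ for which there is an injective
continuous homomorphism from $N_S$ into $U$.
\end{theorem}

Before constructing these algebras we prove the rigidity statement
that will distinguish them. Let $\Gamma$ be the discrete Heisenberg
group, the universal group on generators $u, v$ whose commutator
$\zeta = u v u^{-1} v^{-1}$ is central. It is amenable, and $\Gamma /
\langle \zeta \rangle = \Zdb^2$. For $g = \left[\begin{smallmatrix} a
& b \\ c & d \end{smallmatrix}\right] \in SL_2(\Zdb)$, the formulae $u
\mapsto u^a v^c$ and $v \mapsto u^b v^d$ define an endomorphism
$\gamma_g$ of $\Gamma$. It fixes $\zeta$ and induces $g$ on $\Zdb^2$,
and so it is an automorphism.

The following is a variant of the relative property (T) of $\Zdb^2$ in
$\Zdb^2 \rtimes SL_2(\Zdb)$. The use of spectral measures is as in
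Burger \cite{Bur}, and the passage to Hilbert--Schmidt operators is as
in Nicoara, Popa and Sasyk \cite{NPS}. It is essential for us that no
bound is assumed on the norms of the operators $t_i$.

\begin{lemma} \label{rigid} For each $n \in \Ndb$ there are
automorphisms $\gamma_1, \dots, \gamma_n$ of $\Gamma$ fixing $\zeta$,
and a number $\eta > 0$, with the following property. Let $\Pi$ be a
unitary representation of $\Gamma$ on $H$, let $\xi, \xi'$ be vectors
in the unit ball of $H$, and let $t_1, \dots, t_n \in B(H)$. Suppose
that
\begin{enumerate}
\item[(i)] the spectrum of $\Pi(\zeta)$ is countable, and contains no
root of unity of order less than $n$;
\item[(ii)] $\norm{\Pi(u) \xi - \xi} \leq \eta$ and $\norm{\Pi(v) \xi
- \xi} \leq \eta$;
\item[(iii)] $\Pi(h) t_i = t_i \Pi(\gamma_i(h))$ for all $h \in
\Gamma$ and all $i$;
\item[(iv)] $\norm{t_i \xi} \leq 1$ and $\norm{t_i^* \xi'} \leq 1$ for
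all $i$.
\end{enumerate}
Then $|\ip{t_i \xi}{\xi'}| \leq 3 n^{-1/8}$ for some $i$.
\end{lemma}

\begin{proof} Choose $n$ rational points of the real projective line,
and pairwise disjoint open neighborhoods of them. Let $C_1, \dots, C_n
\subset \Rdb^2 \setminus \{0\}$ be the corresponding disjoint cones.
Each rational point is fixed by a nontrivial unipotent element of
$SL_2(\Zdb)$, whose powers converge to that point uniformly on compact
subsets of its complement. So there are $g_i \in SL_2(\Zdb)$ whose
transposes $g_i^T$ map every nonzero vector outside $C_i$ into $C_i$.
Put $\gamma_i = \gamma_{g_i}$.

We regard $Q = (-\frac12,\frac12)^2$ as a subset of both $\Rdb^2$ and
$\Rdb^2/\Zdb^2$. Fix an open neighborhood $O \subset Q$ of $0$ with
$g_i^T O \subset Q$ in $\Rdb^2$ for all $i$. Let $\kappa > 0$ be the
minimum of $|e^{2\pi {\rm i} y_1} - 1|^2 + |e^{2\pi {\rm i} y_2} -
1|^2$ over the complement of $O$ in the torus. Choose $\eta$ with $8
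\eta^2 \leq \kappa / n$.

Now suppose that (i)--(iv) hold. By (iii), $t_i^* t_i$ commutes with
$\Pi(\Gamma)$. Let $P_i$ be the spectral projection of $|t_i|$ for
$(R,\infty)$, where $R = n^{1/8}$, and put $r_i = t_i (I - P_i)$. Then
$r_i$ also satisfies (iii), $\norm{r_i} \leq R$, and by (iv),
\begin{equation} \label{trunc}
|\ip{(t_i - r_i) \xi}{\xi'}| \leq \norm{P_i \xi} \, \norm{t_i^* \xi'}
\leq 1/R .
\end{equation}

By (i), $H$ is the direct sum of the eigenspaces $H_\theta$ of
$\Pi(\zeta)$. These reduce $\Pi$ and the $r_i$. On $\hat{H} =
\bigoplus_\theta H_\theta \otimes \overline{H_\theta}$ consider
$\hat{\Pi} = \Pi \otimes \overline{\Pi}$ and $\hat{r}_i = r_i \otimes
\overline{r_i}$, and the vectors
\[ \hat{\xi} = \sum_\theta \frac{\xi_\theta \otimes
\overline{\xi_\theta}}{\norm{\xi_\theta}} , \qquad \hat{\xi}' =
\sum_\theta \frac{\xi'_\theta \otimes
\overline{\xi'_\theta}}{\norm{\xi'_\theta}} . \]
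Here and below, terms with a zero denominator are omitted. These
vectors have norm at most one, and $\norm{\hat{\Pi}(h) \hat{\xi} -
\hat{\xi}} \leq 2 \eta$ for $h = u,v$. Since $\sum_\theta
\norm{\xi_\theta} \norm{\xi'_\theta} \leq 1$, the Cauchy--Schwarz
inequality gives
\begin{equation} \label{cs}
|\ip{r_i \xi}{\xi'}|^2 \leq \sum_\theta \frac{|\ip{r_i
\xi_\theta}{\xi'_\theta}|^2}{\norm{\xi_\theta} \norm{\xi'_\theta}} =
\ip{\hat{r}_i \hat{\xi}}{\hat{\xi}'} .
\end{equation}
As $\hat{\Pi}(\zeta) = I$, we may view $\hat{\Pi}$ as a representation
of $\Zdb^2$. Let $E$ be its spectral measure on $\Rdb^2/\Zdb^2$, and
let $\mu, \mu'$ be the scalar measures given by $\hat{\xi},
\hat{\xi}'$. By the choice of $\eta$ we have $\mu(O^c) \leq 1/n$.

We claim that also $\mu(\{0\}) \leq 1/n$. An invariant vector for
$\hat{\Pi}$ is a family $T = (T_\theta)$ of Hilbert--Schmidt operators
commuting with $\Pi$. If $T_\theta \neq 0$, then the top eigenspace of
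$T_\theta^* T_\theta$ reduces $\Pi$ and has finite dimension $m$.
Taking determinants of $\Pi(u v u^{-1} v^{-1})$ on this space gives
$\theta^m = 1$, so that $m \geq n$. Hence $\norm{T_\theta} \leq
n^{-1/2} \norm{T_\theta}_2$, and
\[ |\ip{\hat{\xi}}{T}| \leq \sum_\theta \norm{T_\theta}
\norm{\xi_\theta} \leq n^{-1/2} \norm{T}_2 . \]
This proves the claim.

The cones are disjoint, so we can fix $i$ with $(\mu + \mu')(Q \cap
C_i) \leq 2/n$. Let $W = O \setminus (C_i \cup \{0\})$. Then $\mu(W^c)
\leq 4/n$, and $\mu'(g_i^T W) \leq 2/n$ because $g_i^T W \subset Q
\cap C_i$. By (iii) we have $\hat{r}_i E(W) = E(g_i^T W) \hat{r}_i$.
Thus
\[ \ip{\hat{r}_i \hat{\xi}}{\hat{\xi}'} = \ip{\hat{r}_i E(W^c)
\hat{\xi}}{\hat{\xi}'} + \ip{\hat{r}_i \hat{\xi}}{E(g_i^T W)
\hat{\xi}'} \leq 4 R^2 n^{-1/2} . \]
By (\ref{trunc}) and (\ref{cs}) we conclude that $|\ip{t_i \xi}{\xi'}|
\leq 1/R + 2 R n^{-1/4} = 3 n^{-1/8}$.
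\end{proof}

We now construct the algebras. Fix $n$, and take $\gamma_1, \dots,
\gamma_n$ and $\eta$ from Lemma \ref{rigid}. Let $\ell_1 < \ell_2 <
\cdots$ be the odd primes larger than $n$, and let $\omega_k = e^{2\pi
{\rm i}/\ell_k}$. Up to unitary equivalence there is a unique unitary
representation $\rho_k$ of $\Gamma$ on $\Cdb^{\ell_k}$ with
$\rho_k(\zeta) = \omega_k$ and $\rho_k(u)^{\ell_k} =
\rho_k(v)^{\ell_k} = 1$. It is given by the `clock and shift'
matrices. Since $\ell_k$ is odd, $\rho_k(h)^{\ell_k} = 1$ for every $h
\in \Gamma$. By uniqueness, there are unitaries $w_{k,i} \in
M_{\ell_k}$ with
\begin{equation} \label{weil}
\rho_k(h) \, w_{k,i} = w_{k,i} \, \rho_k(\gamma_i(h)), \qquad h \in
\Gamma .
\end{equation}
Finite dimensional projective representations of this kind were used
by Ioana, Spaas and Wiersma \cite{ISW} as an obstruction to the local
lifting property.

For $S \subset \Ndb$ let $K_S$ be the compact set $\{1\} \cup \{
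\omega_k : k \in S \}$. Let $D_S$ be the quotient of $C^*(\Gamma)$ by
the ideal generated by the elements $f(\zeta)$, for continuous
functions $f$ vanishing on $K_S$. This is a nuclear $C^*$-algebra, in
which the spectrum of $\zeta$ lies in $K_S$. The $\gamma_i$ induce
automorphisms of $D_S$, and $\rho_k$ is a representation of $D_S$ if
$k \in S$. Put $\delta = n^{-1/2}$. For $k \in S$, Lemma \ref{reps}
gives a unital completely contractive homomorphism $\sigma_k :
T(D_S,\gamma) \to M_{2\ell_k}$ with
\[ \sigma_k(\Delta(h)) = \begin{bmatrix} \rho_k(h) & 0 \\ 0 &
\rho_k(h) \end{bmatrix}, \qquad \sigma_k(\tau_i) = \begin{bmatrix} 0 &
\delta \, w_{k,i} \\ 0 & 0 \end{bmatrix} . \]
We identify $b \in T(D_S,\gamma)$ with $(b, (\sigma_k(b))_{k \in S})$,
and define
\[ N_{S,n} = T(D_S,\gamma) + \bigoplus_{k \in S} M_{2 \ell_k} \;
\subset \; M_{n+1}(D_S) \oplus \prod_{k \in S} M_{2\ell_k} , \]
where $\bigoplus$ is the $c_0$-sum. Finally, let $N_S$ be the unital
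sum of the $N_{S,n}$, for $n \in \Ndb$. By Proposition \ref{tnuc} and
Lemma \ref{perm}, $N_S$ is a separable unital $C^*$-nuclear algebra.

\begin{proof}[Proof of Theorem \ref{main1}] Let $U \subset B(H)$. Fix
$\lambda \in \Ndb$, put $\Lambda = 729 \lambda^6$, and fix $n > (12
\Lambda^2)^8$. With $\eta$ and $\delta$ as above, let $\eta' = \min\{
\eta, \delta/(2\Lambda) \}$. To a homomorphism $\pi : N_{S,n} \to U$
we associate the point
\[ X(\pi) = \big( \pi(\Delta(u) - 1), \, \pi(\Delta(v) - 1), \,
\pi(\tau_1), \dots, \pi(\tau_n) \big) \]
of $U^{n+2}$, which we give the maximum norm. We claim that if $S \neq
S'$, and if $\pi : N_{S,n} \to U$ and $\pi' : N_{S',n} \to U$ are
injective homomorphisms of norm at most $\lambda$, then
\begin{equation} \label{sep}
\norm{X(\pi) - X(\pi')} > \eta' / (9 \lambda^2) .
\end{equation}
Since $U^{n+2}$ is separable, it will follow that only countably many
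$N_S$ admit an injective homomorphism into $U$ of norm at most
$\lambda$. As $\lambda$ is arbitrary, this proves the theorem.

Suppose that (\ref{sep}) fails. By symmetry we may assume that there
is a $k \in S' \setminus S$. Write $\ell, \rho, w_i$ for $\ell_k,
\rho_k, w_{k,i}$. Define representations of $\Gamma$ by
$\tilde{\pi}(h) = \pi(\Delta(h)) + I - \pi(1)$, and similarly for
$\pi'$. We conjugate both $\pi$ and $\pi'$ by one similarity, given by
Dixmier's theorem, which makes $\tilde{\pi}$ unitary. After this we
have $\norm{X(\pi) - X(\pi')} \leq \eta'$ and $\norm{\pi'} \leq 9
\lambda^3$. By (\ref{dix}), the restriction of $\pi'$ to the $k$th
summand $M_{2\ell}$ has cb-norm at most $\Lambda$.

On $\Cdb^\ell \otimes H$ put
\[ \Pi = \overline{\rho} \otimes \tilde{\pi}, \qquad t_i =
\overline{w_i} \otimes \pi(\tau_i), \qquad t_i' = \overline{w_i}
\otimes \pi'(\tau_i) , \]
so that $\norm{t_i - t_i'} \leq \eta'$. The spectrum of $\Pi(\zeta)$
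lies in $\overline{\omega_k} K_S$. Because $k \notin S$, each point of
this set is a root of unity whose order is a multiple of $\ell$. So
(i) of Lemma \ref{rigid} holds. Also (iii) holds, by (\ref{cov}) and
(\ref{weil}).

The vectors will come from $\pi'$. The unit vector $\Omega =
\ell^{-1/2} \sum_j e_j \otimes e_j$ is fixed by $\overline{w} \otimes
w$ for every unitary $w \in M_\ell$. Let $\Omega_1, \Omega_2$ be its
two copies in $\Cdb^\ell \otimes (\Cdb^\ell \oplus \Cdb^\ell)$. Let
$f_{ab} \in M_\ell \otimes M_{2\ell} \subset M_\ell(N_{S',n})$ be the
rank one partial isometry taking $\Omega_b$ to $\Omega_a$, placed in
the $k$th summand. In $M_\ell(N_{S',n})$ we have
\[ (\overline{\rho(h)} \otimes \Delta(h)) f_{22} = f_{22}, \qquad
(\overline{w_i} \otimes \tau_i) f_{22} = \delta f_{12}, \qquad f_{21}
(\overline{w_i} \otimes \tau_i) = \delta f_{22} . \]
The operators $F_{ab} = \pi'(f_{ab})$ on $\Cdb^\ell \otimes H$ have
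norm at most $\Lambda$. The idempotent $F_{22}$ is nonzero since
$\pi'$ is injective. Take a unit vector $\xi$ in its range, and put
$\xi' = \Lambda^{-1} F_{21}^* \xi$. Then $\norm{\xi'} \leq 1$. By the
first relation above, $\xi$ is fixed by $\overline{\rho} \otimes
\tilde{\pi}'$. Since $\norm{\tilde{\pi}(h) - \tilde{\pi}'(h)} \leq
\eta$ for $h = u,v$, we obtain (ii) of Lemma \ref{rigid}. The other
two relations give
\[ t_i' \xi = \delta F_{12} \xi, \qquad (t_i')^* \xi' = \delta
\Lambda^{-1} F_{22}^* \xi, \qquad \ip{t_i' \xi}{\xi'} = \delta /
\Lambda . \]
Hence $\norm{t_i \xi}$ and $\norm{t_i^* \xi'}$ are at most $2 \delta
\Lambda$, whereas $|\ip{t_i \xi}{\xi'}| \geq \delta/(2 \Lambda)$ for
every $i$. Lemma \ref{rigid}, applied to the operators $t_i/(2 \delta
\Lambda)$, yields $1/(4 \Lambda^2) \leq 3 n^{-1/8}$. This contradicts
the choice of $n$.
\end{proof}

\begin{corollary} There is no universal separable exact operator
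algebra, and no universal separable $C^*$-nuclear operator algebra.
Indeed, if an operator algebra contains an isomorphic copy of every
separable unital $C^*$-nuclear algebra, then its density character is
at least $2^{\aleph_0}$.
\end{corollary}

\begin{proof} If $U$ has a dense subset of infinite cardinality
$\kappa$, then by (\ref{sep}) at most $\kappa$ of the $N_S$ embed in
$U$.
\end{proof}

{\bf Remark.} The algebra $N_{S,n}$ is a split extension, with ideal a
$c_0$-sum of matrix algebras and with quotient $T(D_S,\gamma)$. Both
of these are subalgebras of ${\mathcal O}_2$, by Kirchberg's theorem.
So universality is already lost under split extensions.

\section{Exactness and approximation} \label{approx}

We turn to the other half of Kirchberg's theorem.

\begin{theorem} \label{main2} There is a separable, unital,
commutative, exact operator algebra which is not completely isomorphic
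to a subalgebra of any exact operator algebra with the CBAP. In
particular, it embeds in no operator algebra which is nuclear as an
operator space.
\end{theorem}

We begin with a finite dimensional form of the failure of the
approximation property for $\Bdb$. The underlying link between
approximation and slice maps is well known (see \cite{Kr}). We use the
following two facts.

First, by Szankowski's theorem \cite{Sz} and Grothendieck's criterion
\cite[Theorem 1.e.4]{LT}, there are $b_n \in \Bdb$ and $\varphi_n \in
\Bdb^*$ with $\sum_n \norm{\varphi_n} \norm{b_n} < \infty$, such that
$\sum_n \varphi_n(b) b_n = 0$ for all $b \in \Bdb$, but $\sum_n
\varphi_n(b_n) \neq 0$. After rescaling we may assume that
\[ \norm{b_n} \to 0, \qquad \sum_n \norm{\varphi_n} = 1, \qquad \sum_n
\varphi_n(b_n) = 3 . \]

Second, for every $\epsilon' > 0$ there is an integer $r$, and a
sequence of $r$-tuples $(u^{(k)}_1, \dots, u^{(k)}_r)$ of unitary
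matrices, of sizes depending on $k$, such that
\begin{equation} \label{jp}
\Big\Vert \frac{1}{r} \sum_{i=1}^r u_i^{(j)} \otimes
\overline{u_i^{(k)}} \Big\Vert \leq \epsilon' \qquad \text{if } j \neq
k .
\end{equation}
Such families were introduced by Junge and Pisier \cite{JP}. By
\cite[Section 9]{HT}, any $r \geq 2$ with $2\sqrt{r-1} < \epsilon' r$
will do. For $j = k$ the norm in (\ref{jp}) equals $1$.

We regard $z \in M_d(c_0)$ as a null sequence $(z(n))$ in $M_d$.

\begin{lemma} \label{data} Let $0 < \epsilon \leq 1$. There exist a
constant $L \geq 1$, finite dimensional subspaces $E$ and $F_1 \subset
F_2 \subset \cdots$ of $c_0$, matrices $s_k \in M_{d_k}(E)$ and $z_k
\in M_{d_k}(F_k)$, and complete contractions $v_k : c_0 \to M_{d_k}$,
such that:
\begin{enumerate}
\item[(a)] $\norm{s_k}, \norm{z_k} \leq L$, $\norm{s_k - z_k} \leq
\epsilon$, and $\lim_n \sup_k \norm{z_k(n)} = 0$;
\item[(b)] $v_k$ vanishes on $F_j$ if $j < k$;
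\item[(c)] $\norm{v_k(s_k)} \geq 1$;
\item[(d)] $\norm{v_k(s_j)} \leq \epsilon$ if $j \neq k$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $z = (b_n) \in c_0(\Bdb)$ and $L = \norm{z}$. Let $G
\subset c_0$ be the space of sequences $(\psi(b_n))$, for $\psi \in
\Bdb^*$. The contractive functional $(a_n) \mapsto \sum_n
\varphi_n(a_n)$ on $c_0(\Bdb)$ vanishes on $\Bdb \otimes G$, and takes
the value $3$ at $z$. So $z$ is at distance at least $3$ from $\Bdb
\otimes G$.

Let $z[d] \in M_d(G)$ be the sequence of upper left $d \times d$
corners of the $b_n$. If $G' \subset G$ is finite dimensional, then
${\rm dist}(z[d], M_d(G')) \geq 2$ for arbitrarily large $d$.
Otherwise there would be $y_d \in M_d(G') \subset \Bdb \otimes G'$
with $\norm{z[d] - y_d} < 2$ for all large $d$, and a weak* cluster
point $y \in \Bdb \otimes G'$ of these would satisfy $\norm{z - y}
\leq 2$.

Put $F_0 = \{0\}$. Inductively choose an increasing sequence $(d_k)$
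such that $z_k = z[d_k]$ has norm at least $2$ in
$M_{d_k}(c_0/F_{k-1})$, and let $F_k$ be the span of the entries of
$z_k$. A $d \times d$ matrix over an operator space is normed by a
complete contraction into $M_d$ \cite[Lemma 2.3.4]{ER}. So there is a
complete contraction $v_k : c_0 \to M_{d_k}$ which vanishes on
$F_{k-1}$, with $\norm{v_k(z_k)} \geq 2$. Choose $N$ with $\norm{b_n}
\leq \epsilon$ for $n > N$. Let $E$ be the span of the first $N$ unit
vectors of $c_0$, and let $s_k$ be the truncation of $z_k$ to these
coordinates. Then (a), (b) and (c) hold.

To obtain (d), take unitaries as in (\ref{jp}) with $\epsilon' =
\epsilon/L$. Replace $c_0$ by $c_0 \otimes \ell^\infty_r$, which is
again a copy of $c_0$, and replace $E$ and $F_k$ by $E \otimes
\ell^\infty_r$ and $F_k \otimes \ell^\infty_r$. Put
\[ s_k' = \sum_{i} u_i^{(k)} \otimes s_k \otimes e_i, \qquad z_k' =
\sum_{i} u_i^{(k)} \otimes z_k \otimes e_i, \qquad v_k'(f \otimes e_i)
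= \frac{1}{r} \, \overline{u_i^{(k)}} \otimes v_k(f) . \]
Each $v_k'$ is an average of complete contractions, and (a) and (b)
still hold. Moreover $\norm{v_k'(s_j')}$ is the product of
$\norm{v_k(s_j)}$ and the norm in (\ref{jp}). This gives (c) and (d).
\end{proof}

Fix $\epsilon$ and the data of Lemma \ref{data}, and let $F =
\bigcup_k F_k$. We also fix a basis $y_1, \dots, y_N$ of $E$ whose
coordinate functionals have norm one, so that
\begin{equation} \label{coef}
s_k = \sum_{i=1}^N c_{k,i} \otimes y_i , \qquad c_{k,i} \in M_{d_k},
\quad \norm{c_{k,i}} \leq L .
\end{equation}
Let $Y = E \oplus F$ be the {\em external} algebraic direct sum, and
regard $E$ and $F$ as its two summands. Define $\iota, q : Y \to c_0$
by $\iota(e,f) = e + f$ and $q(e,f) = e$. Let $P$ be the commutative
unital algebra generated by $Y$ and one further element $x$, subject
to
\[ Y \cdot Y = 0, \qquad x^2 = 0, \qquad F x = 0 . \]
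Every element of $P$, or matrix over $P$, is uniquely of the form $a =
\alpha + \beta x + y + e x$. Here $\alpha, \beta$ are scalar, $y$ has
entries in $Y$, and $e$ has entries in $E$.

Let $\nu = e_{12} \in M_2$. Suppose that $g$ is a linear map from $Y$
into a unital $C^*$-algebra $D$, and that $t \geq 0$ and $t \, g(F) =
0$. Then there is a unital homomorphism $\pi_{g,t} : P \to M_2 \otimes
M_2 \otimes D$ with
\[ \pi_{g,t}(y) = \nu \otimes 1 \otimes g(y), \qquad \pi_{g,t}(x) = t
\, (1 \otimes \nu \otimes 1) . \]
The first row of $\pi_{g,t}(a)$ has entries $\alpha, \, t \beta, \,
g(y), \, t g(e)$. Hence, also for matrices $a$, the norm of
$\pi_{g,t}(a)$ lies between the maximum and the sum of the norms of
these four terms. Put $\theta = \epsilon/L$ and $\delta = \theta/3$,
and define
\[ \sigma = \pi_{\iota,0} \oplus \pi_{\theta q, 1}, \qquad \sigma_k =
\pi_{\frac13 v_k q, \, \delta} . \]
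The map $\sigma$ is injective, and takes values in the nuclear
$C^*$-algebra $C = M_4(c) \oplus M_4(c)$, where $c$ denotes the
convergent sequences. The map $\sigma_k$ takes values in $M_{4d_k}$.

For $S \subset \Ndb$ we identify $a \in P$ with $(\sigma(a),
(\sigma_k(a))_{k \in S})$ in $C \oplus \prod_{k \in S} M_{4 d_k}$. Let
$p_k$ be the identity of the $k$th matrix summand. We define
$A_{S,\epsilon}$ to be the closed algebra generated by $P$ and the
$p_k$, for $k \in S$. It is separable, unital and commutative. Put
$m_j = (s_j, -z_j) \in M_{d_j}(Y)$.

\begin{lemma} \label{alg} The algebra $A_{S,\epsilon}$ is exact, and
in it the following hold:
\begin{enumerate}
\item $\norm{x} = 1$, the space $F$ has the same matrix norms as in
$c_0$, and $F p_k = 0$ for $k \in S$.
\item $m_j x = s_j x$. Also $\norm{m_j} \leq \epsilon$ if $j \notin
S$, and $\norm{m_j (1 - p_j)} \leq \epsilon$ if $j \in S$.
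\item $\norm{x p_k} = \delta$ and $\norm{s_k x p_k} \geq \delta/3$ for
$k \in S$.
\end{enumerate}
\end{lemma}

\begin{proof} Item (1) holds since $q(F) = 0$, and (3) follows from
(c). For (2), note that $\iota(m_j) = s_j - z_j$ and $q(m_j) = s_j$.
Hence $\norm{\sigma(m_j)} \leq \epsilon$ by (a), and
$\norm{\sigma_k(m_j)} \leq \epsilon$ for $k \neq j$ by (d).

Let $P_j$ be the finite dimensional subalgebra of $P$ on which $y \in
E \oplus F_j$, and let $k > j$. By (b) we have $v_k q = v_k \iota$ on
$E \oplus F_j$. So if $a$ is a matrix over $P_j$ with $\alpha = 0$,
then
\[ \norm{\sigma_k(a)} \leq \delta \norm{\beta} + \tfrac13
\norm{\iota(y)} + \tfrac{\delta}{3} \norm{e} \leq \max \{
\norm{\beta}, \norm{\iota(y)}, \theta \norm{e} \} \leq
\norm{\sigma(a)} , \]
where $\norm{e}$ is computed in $c_0$. Meyer's theorem
\cite[Theorem 2.1.13]{BLM} says that a completely contractive
homomorphism, on an algebra of operators not containing the identity,
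has a completely contractive unital extension. Therefore
$\norm{\sigma_k(a)} \leq \norm{\sigma(a)}$ for all matrices $a$ over
$P_j$. It follows that deleting the coordinates $k > j$ is a complete
isometry on the finite dimensional algebra $P_j + \sum_{k \in S, \, k
\leq j} P p_k$. This algebra thus embeds in a nuclear $C^*$-algebra,
and so it is exact. These algebras increase with $j$, and their union
is dense in $A_{S,\epsilon}$.
\end{proof}

The next lemma is where exactness of the larger algebra enters. We
need two results of Effros, Ozawa and Ruan \cite[Section 4]{EOR}. The
first is that a separable exact operator space embeds completely
isometrically in a nuclear one (see also \cite{Lup}). The second is
that a nuclear space $V$ is {\em locally reflexive}: if $W \subset
V^{**}$ is finite dimensional, then the inclusion of $W$ is a
point-weak* limit of complete contractions from $W$ into $V$.

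\begin{lemma} \label{unif} Let $F$ and $z_k$ be as above, and let $V$
be an exact operator space. Suppose that $G_i : F \to V$, for $i \in
\Ndb$, are finite rank maps which converge pointwise to $0$, with $M =
\sup_i \norm{G_i}_{\rm cb} < \infty$. Then for every $\eta > 0$ there
is a convex combination $G$ of the $G_i$ with $\sup_k \norm{G(z_k)}
\leq \eta$.
\end{lemma}

\begin{proof} We may assume that $V$ is separable, and then that it is
nuclear. Choose complete contractions $\phi_i : V \to M_{n_i}$ and
$\psi_i : M_{n_i} \to V$ such that $\psi_i \phi_i$ is within $1/i$ of
the identity, in cb-norm, on the finite dimensional range of $G_i$.
Extend $\phi_i G_i$ to $c_0$ by injectivity of $M_{n_i}$, and compose
with $\psi_i$. This gives $\tilde{G}_i : c_0 \to V$ with
\begin{equation} \label{ext}
\norm{\tilde{G}_i}_{\rm cb} \leq M, \qquad \norm{\tilde{G}_i|_F -
G_i}_{\rm cb} \leq M/i .
\end{equation}
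Let $D = \prod_k M_{d_k}$. For any operator space $X$, the space $X
\minten D$ sits isometrically in $\prod_k M_{d_k}(X)$. Put $a_n =
(z_k(n))_k \in D$ and $\epsilon_m = \sup_{n > m} \norm{a_n}$, so that
$\epsilon_m \to 0$ by (a). Then $\sum_n e_n \otimes a_n$ converges in
$c_0 \minten D$. The element
\[ t_i = \sum_n \tilde{G}_i(e_n) \otimes a_n \in V \minten D \]
has $k$th coordinate $\tilde{G}_i(z_k)$, and is within $M \epsilon_m$
of its $m$th partial sum.

We claim that $t_i \to 0$ weakly. Let ${\mathcal V}$ be a free
ultrafilter on $\Ndb$, and let $\tilde{G} : c_0 \to V^{**}$ be the
point-weak* limit of the $\tilde{G}_i$ along ${\mathcal V}$. Then
$\norm{\tilde{G}}_{\rm cb} \leq M$, and $\tilde{G}$ vanishes on $F$ by
(\ref{ext}). Hence $\tilde{G}(z_k) = 0$ for all $k$, and so
\[ \Big\Vert \sum_{n \leq m} \tilde{G}(e_n) \otimes a_n
\Big\Vert_{V^{**} \minten D} \leq M \epsilon_m . \]
Let $\Phi$ be a contractive functional on $V \minten D$, and put
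$\Phi_n = \Phi(\, \cdot \otimes a_n) \in V^*$. Applying local
reflexivity to the span of $\tilde{G}(e_1), \dots, \tilde{G}(e_m)$, we
obtain
\[ \Big| \lim_{\mathcal V} \Phi \Big( \sum_{n \leq m}
\tilde{G}_i(e_n) \otimes a_n \Big) \Big| = \Big| \sum_{n \leq m}
\ip{\tilde{G}(e_n)}{\Phi_n} \Big| \leq M \epsilon_m . \]
Thus $|\lim_{\mathcal V} \Phi(t_i)| \leq 2 M \epsilon_m$ for every
$m$, which proves the claim.

By Mazur's theorem, some convex combination of the $t_i$ with $i \geq
2ML/\eta$ has norm at most $\eta/2$. By (\ref{ext}), the same
combination of the $G_i$ is as required.
\end{proof}

\begin{proposition} \label{quant} Let $S$ be infinite, and let $\pi$
be a $\lambda$-embedding of $A_{S,\epsilon}$ in an exact operator
algebra $U$. If the identity map of $U$ is a pointwise limit of finite
rank maps of cb-norm at most $\Lambda$, then $3 \Lambda \lambda^3
\epsilon \geq 1$.
\end{proposition}

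\begin{proof} Choose a sequence $(T_i)$ of such maps converging to the
identity on the separable space $\pi(A_{S,\epsilon})$. The finite rank
maps
\[ G_i : F \to U : f \mapsto T_i(\pi(f)) \, \pi(x) \]
have cb-norm at most $\Lambda \lambda^2$, by Lemma \ref{alg} (1). They
converge pointwise to $0$, since $F x = 0$. Let $\eta > 0$. By
(\ref{coef}) we have $\sup_k \norm{T_i(\pi(s_k)) - \pi(s_k)} \to 0$.
So Lemma \ref{unif}, applied to a tail of $(G_i)$, gives a convex
combination $T$ of the $T_i$ with
\begin{equation} \label{solve}
\norm{T(\pi(m_k)) \, \pi(x) - \pi(s_k x)} \leq \eta \qquad \text{for
all } k .
\end{equation}

For $k \in S$ we have $m_k p_k = \sum_i c_{k,i} \otimes y_i p_k$, by
Lemma \ref{alg} (1). For each $i$ the sequence $(y_i p_k)_{k \in S}$
is bounded and disjointly supported in a $c_0$-sum, and hence it is
weakly null. Since $T$ has finite rank, $\norm{T(\pi(m_k p_k))} \to
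0$. By Lemma \ref{alg} (2) it follows that
\[ \limsup_{k \in S} \norm{T(\pi(m_k))} \leq \Lambda \lambda \epsilon
. \]
Multiplying the expression in (\ref{solve}) on the right by
$\pi(p_k)$, and using Lemma \ref{alg} (3), we get
\[ \frac{\delta}{3 \lambda} \leq \norm{\pi(s_k x p_k)} \leq
\norm{T(\pi(m_k))} \, \lambda \delta + \eta \lambda . \]
Now let $k \to \infty$ in $S$, and then let $\eta \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] For $S \subset \Ndb$ let
$A_S$ be the unital sum of the algebras $A_{S,1/n}$, for $n \in \Ndb$.
It is separable, unital and commutative, and it is exact by Lemma
\ref{alg}. A $\lambda$-embedding of $A_S$ restricts to a
$\lambda$-embedding of every $A_{S,1/n}$. By Proposition \ref{quant},
$A_S$ has the required property whenever $S$ is infinite.
\end{proof}

{\bf Remark.} We do not know whether every separable exact operator
algebra embeds in some $C^*$-nuclear algebra. If $A_{\Ndb}$ embeds in
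a unital one, then by Theorem \ref{main2} that algebra fails the CBAP,
which cannot happen for a nuclear $C^*$-algebra.

\section{Examples} \label{examples}

Here we show that the failure persists in several natural smaller
classes of algebras, and we point out one class in which it does not.

\subsection{Simple algebras}

\begin{corollary} For every separable operator algebra $U$ there is a
simple, separable, unital $C^*$-nuclear algebra which has no nonzero
continuous homomorphism into $U$.
\end{corollary}

\begin{proof} By Theorem \ref{main1} it suffices to embed $A = N_S$ in
a simple algebra of this kind. In an irreducible representation of
$D_S$ the element $\zeta$ is a root of unity, so that suitable powers
of $u$ and $v$ are scalars. Such a representation is therefore finite
dimensional. It follows that there are unital completely contractive
homomorphisms $\theta_m : A \to M_{r_m}$ with $\norm{\theta_m(a)} \to
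\norm{a}$ for every matrix $a$ over $A$. Let $n_1 = 1$ and $n_{m+1} =
n_m (1 + r_m)$. Embed $B_m = M_{n_m}(A)$ in $B_{m+1}$ by $b \mapsto b
\oplus \theta_m(b)$, where the second summand is a scalar matrix.
These maps are unital and completely isometric. The limit $B$ is
$C^*$-nuclear by Lemma \ref{perm}.

Let $a$ be an element of norm one in an ideal $J$ of $B$, and choose
$b$ in some $B_j$ with $\norm{a - b} < 1/4$. For large $m$, the image
of $b$ in $B_m$ has a scalar direct summand of norm $t > 1/2$. Let $e$
be the matrix unit $e_{11}$ of $B_m$. There are contractive scalar
matrices $\alpha = e \alpha$ and $\beta = \beta e$ with $\alpha b
\beta = t e$. Then $\alpha a \beta$ is invertible in $e B e$. Hence $e
\in J$, and so $1 \in J$.
\end{proof}

\subsection{Doubly generated algebras}

For a separable unital operator algebra $A$, let $A^s$ be the
unitization of $A \minten \Kdb$. This is the closure of an increasing
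union of the algebras $M_m(A) \oplus \Cdb$, so it is exact (resp.\
$C^*$-nuclear) if $A$ is. If $(a_m)$ is dense in the unit ball of $A$,
then $A^s$ is generated by the identity and the two elements
\[ \sum_m \frac1m \, 1 \otimes e_{mm}, \qquad \sum_m 2^{-m} (a_m
\otimes e_{mm} + 1 \otimes e_{m,m+1} + 1 \otimes e_{m+1,m}) . \]
Indeed the first generates the projections $1 \otimes e_{mm}$, and
these cut out the entries of the second. So the algebras in Theorem
\ref{main1} may be taken to be doubly generated. The same construction
removes the matrix norms from the embedding in Theorem \ref{main2}:

\begin{corollary} The doubly generated exact algebra $(A_{\Ndb})^s$ is
not isomorphic, as a Banach algebra, to a closed subalgebra of any
exact operator algebra with the CBAP.
\end{corollary}

\begin{proof} Let $\pi$ be such an isomorphism, with $\norm{\pi},
\norm{\pi^{-1}} \leq \lambda$, and put $\pi_0(a) = \pi(a \otimes
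e_{11})$ for $a \in A_{\Ndb}$. Fix $m$. Let $R$ be the row with
entries $\pi(1 \otimes e_{i1})$, and $C$ the column with entries
$\pi(1 \otimes e_{1i})$, for $i \leq m$. Both have norm at most $9
\lambda^2$, by (\ref{dix}). For $a = \sum_{i,j \leq m} a_{ij} \otimes
e_{ij}$ we have
\[ [\pi_0(a_{ij})] = C \, \pi(a) \, R, \qquad \pi(a) = R \,
[\pi_0(a_{ij})] \, C . \]
Thus $\pi_0$ is an $81 \lambda^5$-embedding of $A_{\Ndb}$, which is
impossible by the proof of Theorem \ref{main2}.
\end{proof}

\subsection{Commutative algebras}

All separable uniform algebras embed in the continuous functions on
the Cantor set. The algebras $A_S$ of Section \ref{approx} show that
nothing similar holds for commutative exact algebras.

\begin{proposition} A separable operator algebra $U$ contains
completely isomorphic copies of only countably many of the algebras
$A_S$.
\end{proposition}

\begin{proof} Fix $\lambda \in \Ndb$, and let $\epsilon = 1/(6
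\lambda^3)$. Suppose that $\pi$ and $\pi'$ are $\lambda$-embeddings in
$U$ of $A_{S,\epsilon}$ and $A_{S',\epsilon}$, and that $k \in S'
\setminus S$. Put
\[ \eta = \norm{\pi(x) - \pi'(x)} + \sum_{i=1}^N \norm{\pi(y_i x) -
\pi'(y_i x)} . \]
By (\ref{coef}) and Lemma \ref{alg},
\begin{align*}
\frac{\delta}{3\lambda} \leq \norm{\pi'(s_k x) \, \pi'(p_k)} &\leq
\norm{\pi(m_k) \, \pi(x) \, \pi'(p_k)} + L \lambda \eta \\
&\leq \lambda \epsilon (\lambda \delta + \lambda \eta) + L \lambda
\eta \; \leq \; \frac{\delta}{6 \lambda} + 2 L \lambda \eta .
\end{align*}
So $\eta \geq \delta/(12 L \lambda^2)$, a bound which does not depend
on $S$ and $S'$. Now use the separability of $U^{N+1}$, and let
$\lambda$ vary.
\end{proof}

\subsection{The algebras ${\mathcal U}(X)$} \label{uofx}

For an operator space $X$, let ${\mathcal U}(X)$ be the algebra of
upper triangular $2 \times 2$ matrices with scalar diagonal and with
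corner $X$. The exact algebra of \cite[Proposition 6.5]{BD}, which
lies in no exact $C^*$-algebra, has this form. Nevertheless, within
this class there is a universal algebra, and it has the CBAP. Indeed,
let $V$ be the noncommutative Gurarij space. By \cite{Lup}, $V$ is
separable and nuclear, and contains every separable exact space $X$.
Hence ${\mathcal U}(X) \subset {\mathcal U}(V)$. The algebra
${\mathcal U}(V)$ is exact by \cite[Section 5]{BD}, and it has the
CBAP since $V$ has finite codimension in it. So neither Theorem
\ref{main1} nor Theorem \ref{main2} can be obtained from an operator
space in this way.

\end{document}
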